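# Topological identification in tree networks of dynamical systems over a finite horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum spanning tree of a coherence-based distance identifies a tree network of linear systems when the observation horizon tends to infinity. This paper determines how long the horizon has to be. For a Gaussian network of $n$ nodes, with possibly non-causal links of order $m$ and margin $\Delta$ in the squared coherence distance, a procedure based on polynomially many convex programs recovers the tree with probability $1-\delta$ from one trajectory of length $O\big((m^2\log(m/\Delta)+\log(n/\delta))/\Delta\big)$. The bound does not depend on poles, zeros, gains, node degrees or depth. Lower bounds show that it is optimal for every fixed $m\ge2$. In contrast, the minimum spanning tree built on the usual spectral estimates has no such guarantee at any horizon.

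## I. Introduction

Many transport, biological and financial systems can be modeled as networks whose links are dynamical and unknown. Materassi and Innocenti [1] studied noisy linear systems connected in a tree. They proved that the Minimum Spanning Tree (MST) of a coherence-based distance coincides with the true topology in the limit of infinite data. Their method is a dynamical counterpart of the Chow–Liu algorithm [2], [3], and Wiener filtering has since been used for more general graphs [4].

Finite-horizon guarantees came later. Tan and Willsky [5] showed that, under regularity assumptions, Bartlett estimates recover a Gaussian tree network from a number of samples polylogarithmic in $n$. Doddi et al. [6] obtained horizons logarithmic in $n$ for bidirectional networks, and Veedu et al. [7] did so for acyclic networks with equal noise spectra. The bounds of [6], [7] depend on the extreme eigenvalues of the spectral density matrix and on the decay rate of the autocovariance. Regularity constants also enter the general theory of spectral estimators [8].

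These constants can be arbitrarily bad in a tree. A cascade of amplifying links has a dynamic range exponential in its depth, and one lightly damped mode makes the autocovariance decay arbitrarily slowly. Neither effect needs to reduce the margin in the coherence distance. Guarantees free of conditioning constants are known for independent samples [9], [10], and guarantees free of mixing times are known for some Markov dynamics [11], [12]. To our knowledge, none covers colored noises or non-causal links.

We show that the margin $\Delta$ and the order $m$ of the single links are all that is needed. We obtain three results.

- A horizon of order $(m^2\log(m/\Delta)+\log(n/\delta))/\Delta$ suffices for a procedure based on convex programming (Theorem 12).
- Every procedure needs a horizon of order $(m+\log(n/\delta))/\Delta$, and also $m\log(1/\Delta)/\Delta$ when $2\le m\le\Delta^{-1/4}$ (Theorem 13). For fixed $m\geq 2$ the optimal horizon is therefore of order $\Delta^{-1}\log(n/(\delta\Delta))$. The factor $\log(1/\Delta)$ is absent for static trees [9].
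- The MST built on Bartlett, Welch or multitaper estimates fails on a second-order network with constant margin, whatever the horizon (Proposition 15).

Unlike the asymptotic theorem of [1], our guarantee assumes Gaussian signals and a known upper bound on the order.

Several tools are borrowed. The polynomial form of the leakage term is from frequency-domain identification [13], where rational models on narrow bands are also used [14]. Our band statistic is a variant of the Anderson–Rubin statistic [15], and bands are selected by dyadic dynamic programming as in [16]. Tests on triples of nodes are used for static trees in [9]. Our rule for combining them is Dung's grounded extension [17].

Section II introduces the model and some preliminary results. Section III presents the procedure and its guarantee. Section IV proves the lower bounds and the failure of the MST, and Section V concludes.

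**Notation:**

- $\zeta=z^{-1}$: unit delay, with $q^*(\zeta)=q(1/\zeta)$ for a real filter $q$;
- $\langle g\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}g(\omega)\,d\omega$;
- $C_{ij}$: coherence $|\Phi_{X_iX_j}|^2/(\Phi_{X_i}\Phi_{X_j})$;
- $C_{ij|x}$: coherence of the errors of the non-causal Wiener filters modeling $X_i$ and $X_j$ by $X_x$;
- $\mathcal P_d$: complex polynomials of degree at most $d$;
- $c,c_0,c_1,\dots$: positive absolute constants, where $c$ may change between occurrences.

## II. Problem set up

We use the Linear Cascade Model Tree (LCMT) of [1], with Gaussian signals and links of finite order.

**Definition 1.** Consider a rooted tree on the nodes $1,\dots,n$, with $n\ge3$, and let $\pi_j$ be the parent of $j$. In an *LCMT of order* $m\geq1$, the root carries a zero-mean stationary Gaussian process with an arbitrary positive spectral density. Every other node carries the stationary solution of
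$$a_j(\zeta)X_j=b_j(\zeta)X_{\pi_j}+f_j(\zeta)e_j. \tag{1}$$
Here $a_j,b_j,f_j$ are real polynomials of degree at most $m$, and $a_j,f_j$ have no zeros on the unit circle. The $e_j$ are unit white Gaussian noises, independent of each other and of the root.

The zeros of $a_j$ and $f_j$ may lie on either side of the circle and arbitrarily close to it. A link and a noise filter of degree at most $m$ with different denominators give a model of order $2m$.

The distance of [1] is $d(i,j)=\langle1-C_{ij}\rangle^{1/2}$.

**Definition 2.** The *margin* of an LCMT is the minimum of $d(i,k)^2-d(i,j)^2$ over the ordered triples in which $i$ and $k$ are distinct neighbors of $j$. The class $\mathcal N(n,m,\Delta)$ consists of the LCMTs with $n$ nodes, order $m$ and margin at least $\Delta>0$.

We observe all nodes at times $0,\dots,T-1$ and seek the undirected tree. As shown in [1], the root cannot be recovered in general.

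**Lemma 3.** *If $j$ is on the path between $i$ and $k$, then $C_{ik}=C_{ij}C_{jk}$. In a network of $\mathcal N(n,m,\Delta)$, every arc $\{i,j\}$ and every third node $x$ satisfy $\langle C_{ij|x}\rangle\ge\Delta$.*

*Proof.* One end of the path, say $k$, is reached through a child of $j$. Then $X_k$ is a filtered version of $X_j$ plus noises independent of $(X_i,X_j)$. Thus $X_i$ and $X_k$ are uncorrelated given $X_j$, which gives the product formula.

For the second claim, assume by symmetry that $j$ is on the path from $i$ to $x$. Let $k$ be the node following $j$ on it. The error of the Wiener filter modeling $X_i$ by $X_j$ is uncorrelated with $(X_j,X_x)$. Hence
$$C_{ij|x}=\frac{C_{ij}(1-C_{jx})}{C_{ij}(1-C_{jx})+1-C_{ij}}\ge C_{ij}(1-C_{jk})=C_{ij}-C_{ik}.$$
The mean of the last term is $d(i,k)^2-d(i,j)^2$. ∎

The margin is thus the minimum of $\langle C_{ij}(1-C_{jk})\rangle$. It is positive whenever no $b_j$ is zero. Exchanging $i$ and $k$ and adding shows that it is at most $1/2$.

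The order of the spectrum of a node grows with its depth. The order of its law given all its neighbors grows with its degree. The next lemma singles out relations of bounded order, which are the only ones we shall use.

**Lemma 4.** *Let $i=\pi_j$, and let $x\notin\{i,j\}$ be either a child of $j$ or not a descendant of $j$. Then*
$$AX_j=BX_i+DX_x+Fe, \tag{2}$$
*where $A,B,D,F$ are real polynomials of degree at most $4m$, $A$ and $F$ have no zeros on the unit circle, and $e$ is a unit white Gaussian noise independent of $(X_i,X_x)$.*

*Proof.* If $x$ is not a descendant of $j$, use (1). If $x$ is a child of $j$, put $\mu=a_j/f_j$ and $\nu=-b_x/f_x$, so that
$$e_j=\mu X_j-(b_j/f_j)X_i,\qquad e_x=\nu X_j+(a_x/f_x)X_x.$$
The processes $r=\mu^*e_j+\nu^*e_x$ and $r'=\nu e_j-\mu e_x$ are uncorrelated with each other and with $X_i$. Moreover
$$r'=-\nu(b_j/f_j)X_i-\mu(a_x/f_x)X_x,$$
and $\mu a_x/f_x$ is invertible on the circle. So $(X_i,r')$ determines $X_x$, and $r$ is independent of $(X_i,X_x)$.

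Express $r$ in terms of $X_j,X_i,X_x$ and multiply by $\zeta^{2m}|f_jf_x|^2$. The coefficients become polynomials of degree at most $4m$, with $A=\zeta^{2m}(|a_jf_x|^2+|b_xf_j|^2)$. The noise has spectrum $|f_jf_x|^2(|a_jf_x|^2+|b_xf_j|^2)$, a positive trigonometric polynomial of degree at most $4m$. By the Fejér–Riesz theorem it equals $|F|^2$ for a polynomial $F$ as required. ∎

Let $K=\{k\in\mathbb Z:0<k<T/2\}$, $\zeta_k=e^{-2\pi \mathrm{i}k/T}$ and $\hat X(k)=T^{-1/2}\sum_{t=0}^{T-1}X(t)\zeta_k^t$. We identify a polynomial $q$ with the vector $(q(\zeta_k))_k$ and multiply vectors entrywise. For a unit white Gaussian noise, the $\hat e(k)$, $k\in K$, are independent standard circular complex Gaussians.

**Lemma 5.**

*(a) If $\sum_l q_l(\zeta)Y_l=0$ with $q_l\in\mathcal P_d$, then $\sum_l q_l\hat Y_l=p$ for some random $p\in\mathcal P_d$.*

*(b) Let $Y$ be a zero-mean stationary Gaussian process with spectral density at most $1$. Let $\Pi$ be an orthogonal projection of $\mathbb C^K$ of rank at most $d$, independent of $Y$. Then $E\exp(\|\Pi\hat Y\|^2/4)\le2^d$.*

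*Proof.* Since $\zeta_k^T=1$, the transform of $\zeta Y$ is $\zeta_k\hat Y(k)+T^{-1/2}(Y(-1)-Y(T-1))$. Iterating gives (a).

For (b), the $T$ samples of $Y$ have covariance at most the identity. Hence, given $\Pi$, the variable $\|\Pi\hat Y\|^2$ is a sum of at most $2d$ independent $\chi^2_1$ variables with weights at most $1$. ∎

## III. Main result

We first construct a test of the statement "$x$ is the parent of $v$, and the noise at $v$ is independent of $X_u$". We then show how to obtain the tree from the outcomes.

Halve $K$ recursively into intervals whose sizes differ by at most one, down to singletons. The resulting intervals, including $K$, are called *bands*. All partitions below are partitions into bands.

Fix $\varepsilon=1/20$. A band $I$ is *flat* for a polynomial $q$ if $|q(\zeta_k)-q(\zeta_l)|\le\varepsilon|q(\zeta_l)|$ for all $k,l\in I$. Singletons are flat, and so are sub-bands of flat bands.

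**Lemma 6.** *Given nonzero polynomials whose degrees sum to at most $d$, there is a partition of $K$ into at most $1+630\,d\log T$ bands that are flat for all of them.*

*Proof.* For each zero $r$, let $k_r\in K$ minimize $|\zeta_k-r|$. For $l\in K$,
$$|\zeta_l-r|\ge|\zeta_l-\zeta_{k_r}|/2\ge2|l-k_r|/T.$$
Put $g(k)=\sum_r(1+|k-k_r|)^{-1}$, counting multiplicities. Then $\sum_kg(k)\le3d\log T$.

Suppose that $|I|g(k)\le1/70$ for some $k\in I$. Then $|l-k_r|\ge\frac{69}{70}(1+|k-k_r|)$ for all $l\in I$ and all $r$. For $l,l'\in I$ this gives
$$\sum_r\frac{|\zeta_{l'}-\zeta_l|}{|\zeta_l-r|}\le\frac{\pi}{69}.$$
Since $e^{\pi/69}-1<\varepsilon$, the band is flat.

A non-flat band therefore has $|I|>1/(70g(k))$ for all $k\in I$. The sizes of the bands containing $k$ grow by a factor of at least $3/2$. So the number of non-flat bands is
$$\sum_k\ \sum_{I\ni k\text{ non-flat}}\frac1{|I|}\le\sum_k210\,g(k)\le630\,d\log T.$$
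The number of maximal flat bands exceeds this by one. ∎

**Definition 7.** Let $v,x,u$ be distinct nodes and $I$ a band. In $\mathbb C^I$ consider the subspaces
$$\mathcal V_I=\mathcal P_{5m}\hat X_x+\mathcal P_{5m},\qquad\mathcal U_I=\mathcal P_{5m}\hat X_u+\mathcal V_I,$$
and let $\Pi_I$ be the orthogonal projection on $\mathcal U_I$. Let $\Theta_I$ be the convex set of $\theta=(a,b,p)\in\mathcal P_m^3$ with $|a(\zeta_k)-1|\le\varepsilon$ for all $k\in I$. Define
$$Y_\theta=a\hat X_v-b\hat X_x-p,\qquad Z_I=|I|\,\frac{\inf_{\Theta_I}\|\Pi_IY_\theta\|^2}{\inf_{\Theta_I}\|Y_\theta\|^2}\in[0,|I|],$$
with $Z_I=|I|$ if the denominator vanishes. With $L=\lceil1300\,m\log T\rceil$, set
$$S(I)=\max_{\mathcal R}\sum_{J\in\mathcal R}(Z_J-600m),\qquad\Lambda=\min_{|\mathcal Q|\le L}\sum_{I\in\mathcal Q}S(I),$$
where $\mathcal R$ ranges over the partitions of $I$ and $\mathcal Q$ over those of $K$. We say that $\mathrm{Test}(v,x;u)$ *accepts* if $\Lambda\le40\log(n^3/\delta)$, and that it *rejects* otherwise.

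The score $Z_I$ measures how much of the model residual is explained by $X_u$ and $X_x$. The minimum over $\mathcal Q$ allows the tested model to choose bands adapted to its poles and zeros. The maximum over $\mathcal R$ refines them to suit the true model.

**Lemma 8.** *If $x=\pi_v$ and $u$ is not a descendant of $v$, then $\mathrm{Test}(v,x;u)$ accepts with probability at least $1-\delta/n^3$.*

*Proof.* Condition on $(X_u,X_x)$, which is independent of $e=e_v$. Let $I$ be flat for $a_v$ and $f_v$, fix $l\in I$, and divide (1) by $a_v(\zeta_l)$. By Lemma 5(a), there is $\theta_0=(a_0,b_0,p_0)\in\Theta_I$ with $Y_{\theta_0}=\sigma w$. Here $\sigma\neq0$ is a constant and $w=\hat ef_v/f_v(\zeta_l)$.

For any $\theta\in\Theta_I$ we have $a_0Y_\theta-\sigma aw\in\mathcal V_I$. Projecting on $\mathcal U_I^\perp$ gives
$$(1+\varepsilon)\|Y_\theta\|\ge|\sigma|\big((1-\varepsilon)\|w\|-\|\Pi_Iw\|\big).$$
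If $\|\hat e\|_I^2\ge|I|/2$ and $\|\Pi_Iw\|^2\le|I|/16$, it follows that $\|Y_\theta\|^2\ge|\sigma|^2|I|/8$, and so $Z_I\le8\|\Pi_Iw\|^2$. Since $Z_I\le|I|$, in all cases
$$Z_I\le\bar Z_I:=\max\big\{16\|\Pi_Iw\|^2,\ |I|\,\mathbf 1\{\|\hat e\|_I^2<|I|/2\}\big\}.$$

The projection has rank at most $18m$, and the entries of $w$ have variance at most $(1+\varepsilon)^2$. The Chernoff bound gives $P(\|\hat e\|_I^2<|I|/2)\le e^{-|I|/6}$. Hence $Ee^{\bar Z_I/40}\le2^{18m}+1\le e^{13m}$.

Define $\bar S$ from $\bar Z$ as $S$ is defined from $Z$. If $I',I''$ are the halves of $I$, then
$$\bar S(I)=\max\{\bar Z_I-600m,\ \bar S(I')+\bar S(I'')\}.$$
The values of $\bar S$ on disjoint bands are independent. By induction from the singletons, $Ee^{\bar S(I)/40}\le e^{-2m}+1/4\le1/2$ on every flat band.

Lemma 6 provides a partition $\mathcal Q_0$ into at most $L$ flat bands. Thus $Ee^{\Lambda/40}\le\prod_{I\in\mathcal Q_0}Ee^{\bar S(I)/40}\le1$, and Markov's inequality gives the assertion. ∎

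We turn to the power of the test. For the next two lemmas, let the network be in $\mathcal N(n,m,\Delta)$, let $i,j,x$ be as in Lemma 4, and let $\{u,v\}=\{i,j\}$ in either order.

Put $W=(B/F)X_i$. By (2), the part of $W$ orthogonal to $X_x$ has a spectral density $\varphi$ with $C_{ij|x}=\varphi/(1+\varphi)$. In particular $B\ne0$ and $\varphi\ge C_{ij|x}$. After enlarging the probability space, we can therefore write
$$W=\xi+W',$$
where $\xi$ is stationary Gaussian with spectral density $C_{ij|x}$, and $\xi$, $e$, $(W',X_x)$ are independent. No smoothness of this density will be needed. Define
$$N_I=\sum_{k\in I}\min\{1,|\hat\xi(k)|^2\}.$$

**Lemma 9.** *Let $I$ be flat for $A,B,F$. There are orthogonal projections $\Pi'_I$ and $\Pi''_I$ of rank at most $17m$, determined by $(W,X_x)$ and by $(W',X_x)$ respectively, such that*
$$729Z_I\ge N_I-128\big(\|\Pi_I'\hat e\|^2+\|\Pi_I''\hat\xi\|^2\big)-|I|\,\mathbf 1\{\|\hat e\|_I^2>4|I|\}-4m. \tag{3}$$

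*Proof.* The claim is trivial if $|I|\le4m$. Otherwise $B$ has no zero on $I$, since by flatness it would vanish on all of $I$. By Lemma 5(a), for some $P,P'\in\mathcal P_{4m}$,
$$A\hat X_j=B\hat X_i+D\hat X_x+F\hat e+P,\qquad B\hat X_i=F\hat W+P'.$$
Fix $\theta=(a,b,p)\in\Theta_I$ and write $Y=Y_\theta$. We construct a vector $G\in\mathcal U_I$ correlated with $Y$.

**Case A: $v=j$, $u=i$.** Put $G=a(B\hat X_u+D\hat X_x+P)-A(b\hat X_x+p)$ and $s=G/F$. Then
$$Y=(F/A)(s+a\hat e),\qquad G=Fs.$$

**Case B: $v=i$, $u=j$.** Put $G=a(A\hat X_u-D\hat X_x-P)-B(b\hat X_x+p)$ and $s=BY/F$. Then
$$Y=(F/B)s,\qquad G=F(s+a\hat e).$$

In both cases $G\in\mathcal U_I$ and $s\in a\hat W+\mathcal V_I/F$.

Let $\Pi''_I$ project on $\mathcal P_m\hat W'+\mathcal V_I/F$, whose dimension is at most $11m+3$. Put $R''=\|\Pi_I''\hat\xi\|$. Projecting $s$ on the orthogonal complement gives
$$\|s\|\ge(1-\varepsilon)\|\hat\xi\|_I-R''\ge(1-\varepsilon)\sqrt{N_I}-R''. \tag{4}$$

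The correlation of $Y$ and $G$ is unchanged when they are multiplied by constants. To compute it, we may thus normalize the prefactors $A,B,F$ to be within $\varepsilon$ of $1$ on $I$. Let $\rho=|F|^2/A$ in Case A and $\rho=|F|^2/B$ in Case B, so that $|\rho-1|\le1/5$.

The inner product $(Y,G)$ is $\sum_k\rho|s|^2$ plus a cross term. The cross term is $(\hat e,\bar\rho\bar as)$ in Case A and $(\rho\bar as,\hat e)$ in Case B. For every $\theta$, the vector $\bar as$ lies in
$$\zeta^{-m}\big(\mathcal P_{2m}\hat W+(\mathcal P_{6m}\hat X_x+\mathcal P_{6m})/F\big),$$
a space of dimension at most $14m+3$. Let $\Pi'_I$ project on this space multiplied by $\bar\rho$ or $\rho$ respectively, and put $R'=\|\Pi_I'\hat e\|$. Then
$$|(Y,G)|\ge\tfrac45\|s\|(\|s\|-2R'),\qquad\|Y\|\|G\|\le\tfrac65\|s\|(\|s\|+2\|\hat e\|_I). \tag{5}$$

We may assume $N_I>128(R'^2+R''^2)$ and $\|\hat e\|_I^2\le4|I|$, since otherwise the right side of (3) is negative. Then $\sqrt{N_I}>8(R'+R'')$, and (4) gives $\|s\|\ge\sqrt{N_I}/2$. Using (5) and $N_I\le|I|$,
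$$\frac{\|\Pi_IY\|}{\|Y\|}\ge\frac23\cdot\frac{\|s\|-2R'}{\|s\|+2\|\hat e\|_I}\ge\frac23\cdot\frac{\sqrt{N_I}/4}{\sqrt{N_I}/2+4\sqrt{|I|}}\ge\frac{\sqrt{N_I}}{27\sqrt{|I|}}.$$
This holds for all $\theta\in\Theta_I$, so $729Z_I\ge N_I$. ∎

**Lemma 10.** *If $T\Delta\ge c_0(m^2\log T+\log(n/\delta))$, then $\mathrm{Test}(v,x;u)$ rejects with probability at least $1-\delta/n^3$.*

*Proof.* Put $t=\log(4n^3/\delta)$. We first bound $N_K$ from below. The variances $\sigma_k^2=E|\hat\xi(k)|^2$ are at most $1$. By Parseval's identity and Lemma 3,
$$\sum_{k\in K}\sigma_k^2\ge(T\Delta-2)/2.$$
Since $\min\{1,y\}\ge y/3-y^2/36$ and $E|\hat\xi(k)|^4\le3\sigma_k^4$, we get $EN_K\ge(T\Delta-2)/8$.

A $1$-Lipschitz function of a standard Gaussian vector has variance at most $1$. It falls more than $\sqrt{2t}$ below its mean with probability at most $e^{-t}$ [18]. This applies to $\sqrt{N_K}$, because the samples of $\xi$ have covariance at most the identity. So, with probability at least $1-e^{-t}$,
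$$N_K\ge T\Delta/16-1-2t. \tag{6}$$

Next fix a partition $\mathcal R$ of $K$ into $r\le7L$ bands flat for $A,B,F$. By Lemma 5(b), each of $\sum_{I\in\mathcal R}\|\Pi'_I\hat e\|^2$ and $\sum_{I\in\mathcal R}\|\Pi''_I\hat\xi\|^2$ has moment generating function at most $2^{17mr}$ at $1/4$. For the sum of the indicator terms in (3) the corresponding bound is $2^r$. Indeed these terms are independent, and $P(\|\hat e\|_I^2>4|I|)\le(2e^{-2})^{|I|}$.

Partitions correspond to binary trees, so there are at most $4^{7L}$ choices of $\mathcal R$. With probability at least $1-3e^{-t}$, the three sums are therefore at most $c(mL+t)$ for all of them. Summing (3) and using (6),
$$729\sum_{I\in\mathcal R}Z_I\ge T\Delta/16-c(mL+t)\quad\text{for all such }\mathcal R. \tag{7}$$

By Lemma 6 there is a partition $\mathcal Q_1$ into at most $6L$ bands flat for $A,B,F$. If $|\mathcal Q|\le L$, the common refinement of $\mathcal Q$ and $\mathcal Q_1$ is one of the partitions in (7). Hence
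$$\Lambda\ge\frac{T\Delta}{16\cdot729}-c(mL+t)$$
with probability at least $1-4e^{-t}$. This exceeds $40\log(n^3/\delta)$ when $c_0$ is large enough. ∎

Lemma 10 says nothing when $x$ is a distant descendant of $j$, because then no relation of bounded order need hold. Such a test may wrongly accept. We thus cannot simply delete a pair whenever some test accepts, and we use the following rule instead.

Say that the pair $\{v,x\}$ *excludes* the pair $\{v,u\}$ if $\mathrm{Test}(v,x;u)$ accepts. Starting with no labels, repeat these steps until nothing changes:

1. Confirm every pair all of whose excluding pairs have been discarded.
2. Discard every pair that is excluded by a confirmed pair.

The output is the set of confirmed pairs.

**Lemma 11.** *If all the tests covered by Lemma 8 accept and all those covered by Lemma 10 reject, then the output is the set of arcs of the tree.*

*Proof.* Consider a pair that is not an arc. It can be written as $\{v,u\}$ with $u$ not a descendant of $v$. Then $v$ is not the root, and the arc $\{v,\pi_v\}$ excludes the pair.

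Consider now an arc $\{i,j\}$ with $i=\pi_j$. A pair excluding it must be $\{i,x\}$ or $\{j,x\}$, where $x$ is a descendant of $j$ but not a child. In particular, no arc excludes an arc. By induction on the steps, only arcs are confirmed and no arc is discarded.

Suppose that some arc $\{i,j\}$ is never confirmed, and choose one with $j$ as deep as possible. For $x$ as above, the arc $\{x,\pi_x\}$ is deeper, so it is confirmed. It excludes both $\{i,x\}$ and $\{j,x\}$, which are then discarded. Hence $\{i,j\}$ is confirmed, a contradiction. ∎

We can now state the main result.

**Theorem 12.** *Let $0<\delta<1$. For every network in $\mathcal N(n,m,\Delta)$, the procedure returns the exact tree with probability at least $1-\delta$, provided that*
$$T\ge c_1\,\frac{m^2\log(m/\Delta)+\log(n/\delta)}{\Delta}.$$
*It uses only the data, $m$ and $\delta$. It solves $O(n^3T)$ second-order cone programs, each with $O(m)$ variables and $O(T)$ constraints, and performs a number of further arithmetic operations polynomial in $n,m,T$.*

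*Proof.* With $y=T\Delta/m^2\ge c_1\log2$,
$$m^2\log T\le2m^2\log(m/\Delta)+T\Delta\,\frac{\log y}{y}.$$
For large $c_1$ the condition of Lemma 10 therefore holds. There are fewer than $n^3$ tests, so Lemmas 8, 10 and 11 give the first claim.

Each test involves fewer than $T$ bands. On each band, the two infima in $Z_I$ are least-squares problems over $\Theta_I$. The values $S(I)$ follow from the recursion in the proof of Lemma 8. The value $\Lambda$ follows from the analogous recursion indexed by a band and a number of pieces. The labeling takes at most $n^2$ rounds. ∎

No knowledge of the order is needed asymptotically. Run the procedure with order $\lfloor T^{1/3}\rfloor$ and $\delta=T^{-2}$. By the Borel–Cantelli lemma, for any LCMT of finite order with nonzero links, the output is almost surely exact for all large $T$.

## IV. Limits of identification

We now show that the horizon of Theorem 12 cannot be substantially shortened, and that the MST does not achieve it.

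**Theorem 13.** *Let $\Delta\le1/64$ and $\delta\le1/16$. Suppose that some procedure identifies the tree of every network in $\mathcal N(n,m,\Delta)$ with probability at least $1-\delta$ from $T$ samples. Then*
$$T\ge c_2\frac{m+\log(n/\delta)}{\Delta}.$$
*If moreover $2\le m\le\Delta^{-1/4}$, then $T\ge c_2\,m\log(1/\Delta)/\Delta$.*

*Proof.* Let $X_1$ be unit white, and let $X_k=(X_1+e_k)/\sqrt2$ for $1<k<n$. Attach node $n$ to a node $j<n$ by $X_n=HX_j+\varrho$, where $\Phi_\varrho=1-|H|^2$. We take $H$ causal, stable and of degree at most $m$, with impulse response $h$, and we require
$$\sup_\omega|H|^2\le1/2,\qquad\|h\|^2\ge2\Delta. \tag{8}$$
By the Fejér–Riesz theorem and Lemma 3, this network is in $\mathcal N(n,m,\Delta)$. Let $P_{j,H}$ be the law of its samples, and let $P_0$ be the law for $H=0$.

The samples of $X_j$ and of $X_n$ are standard Gaussian vectors with cross-covariance $\Gamma_H=(h(t-s))_{t,s}$, and $\|\Gamma_H\|\le\sup|H|$. Given the samples of $X_j$, the remaining nodes are independent of $X_n$ and their law does not depend on $H$. In terms of the singular values $\sigma_l$ of $\Gamma_H$,
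$$\mathrm{KL}(P_{j,H}\|P_0)=-\tfrac12\sum_l\log(1-\sigma_l^2)\le\|\Gamma_H\|_F^2,$$
$$\mathrm{KL}(P_0\|P_{j,H})\le\sum_l\frac{\sigma_l^2}{1-\sigma_l^2}\le2\|\Gamma_H\|_F^2.$$

Choose $j$ so that, under $P_0$, the procedure returns the corresponding tree with probability at most $1/(n-1)$. Apply the inequality $\mathrm{KL}(P\|Q)\ge P(\mathcal E)\log(1/Q(\mathcal E))-\log2$ to this event and to its complement. For every $H$ satisfying (8) we obtain
$$\|\Gamma_H\|_F^2\ge\max\Big\{\tfrac{15}{16}\log(n-1)-\log2,\ \tfrac18\log(1/\delta)\Big\}. \tag{9}$$

**Case A: a static link.** For $H=\sqrt{2\Delta}$ we have $\|\Gamma_H\|_F^2=2T\Delta$. Then (9) gives $T\Delta\ge c\log(n/\delta)$.

**Case B: a slow link.** Put $\beta=16\Delta$ and $s=(1-\zeta)/(\beta(1+\zeta))$. Take the Butterworth filter $H=2^{-1/2}\prod_{l=1}^m(s-p_l)^{-1}$. Its poles satisfy $|p_l|=1$ and $\operatorname{Re}p_l<0$, and on the unit circle
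$$|H|^2=\frac{1}{2\big(1+(\tan(\omega/2)/\beta)^{2m}\big)}.$$
Thus $\|h\|^2\ge\arctan(\beta)/(2\pi)\ge\beta/8$, and (8) holds.

On the circle $|\zeta|=\rho:=(1-2\beta)/(1+2\beta)$ we have $\operatorname{Re}s\ge2$. There $|s-p_l|\ge2$ and $|s-p_1|\ge|s+1|/3$, so $|H|^2\le18\cdot4^{-m}|s+1|^{-2}$. The impulse response of $1/(s+1)$ has energy $\beta/(1+\beta)$. Therefore $\sum_th(t)^2\rho^{2t}\le18\beta4^{-m}$.

Since $\rho^{-1}\le e^{8\beta}$,
$$\|\Gamma_H\|_F^2\le18\,\beta T\,e^{16\beta T}4^{-m}\le18\,e^{17\beta T}4^{-m}.$$
By (9), $17\beta T\ge m\log4-4$. Together with Case A, this proves the first bound.

**Case C: resonances at unknown frequencies.** We use the second moment method [19]. By the first bound, we may assume that $\Delta$ is smaller than any given absolute constant. Set
$$\mu=\lfloor m/2\rfloor,\quad Q=\lceil\Delta^{-3/8}\rceil,\quad N=\mu Q,\quad\beta=256\Delta/\mu,\quad r=e^{-\beta},\quad\gamma=\beta/4.$$
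Then $\eta:=\mu^2N\beta\le128\Delta^{1/8}$ is small. For $1\le l\le N$ and $t\ge0$, define
$$\omega_l=\frac\pi4+\frac{\pi l}{2N},\qquad h_l(t)=\gamma r^t\cos\omega_lt.$$
Split the indices into $\mu$ blocks of size $Q$. Let $\vartheta$ contain one uniform index from each block, chosen independently. The filter $h_\vartheta=\sum_{l\in\vartheta}h_l$ has degree at most $2\mu\le m$. Write $\Gamma_l$ and $\Gamma_\vartheta$ for the corresponding matrices.

For nonincreasing $y_t\ge0$, summation by parts gives $|\sum_{t\ge t_0}y_te^{\mathrm{i}\nu t}|\le y_{t_0}/|\sin(\nu/2)|$. It follows that, for $l\ne l'$,
$$|(h_l,h_{l'})|\le2N\gamma^2,\qquad|(\Gamma_l^\top\Gamma_{l'})_{st}|\le2N\gamma^2r^{|s-t|}, \tag{10}$$
and that $\gamma^2/(4\beta)-\gamma^2\le\|h_l\|^2\le\gamma^2/\beta$. Consequently $\|h_\vartheta\|^2\ge4\Delta(1-12\eta)$.

At any frequency, at most one of the points $\pm\omega_l$ is closer than $\pi/(4N)$. It contributes at most $\gamma/\beta$ to $|H_\vartheta|$, and each of the others contributes at most $2N\gamma$. So $|H_\vartheta|\le1/4+\eta\le1/2$, and (8) holds.

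Let $\ell_\vartheta=dP_{j,H_\vartheta}/dP_0$. A Gaussian integral gives
$$E_0[\ell_\vartheta\ell_{\vartheta'}]=\det(\mathrm{Id}-M)^{-1},\qquad M=\Gamma_\vartheta^\top\Gamma_{\vartheta'}.$$
Since $\|M\|\le1/4$, the logarithm of this quantity is at most $\operatorname{tr}M+\|M\|_F^2$.

Write $M=M_0+M_1$ with $M_0=\sum_{l\in\vartheta\cap\vartheta'}\Gamma_l^\top\Gamma_l$, and let $w=|\vartheta\cap\vartheta'|$. By (10), the entries of $M_1$ are at most $(\eta\beta/8)r^{|s-t|}$ in modulus. Hence
$$\|M_1\|\le\eta/2,\qquad|\operatorname{tr}M_1|\le\eta\beta T/8,\qquad\|M_1\|_F^2\le\eta^2\beta T/32.$$
The matrix $M_0$ is positive semidefinite with norm at most $1$, so $\|M_0\|_F^2\le\operatorname{tr}M_0\le w\beta T/16$. Altogether $E_0[\ell_\vartheta\ell_{\vartheta'}]\le e^{(w+\eta)\beta T}$.

For independent $\vartheta,\vartheta'$, the overlap $w$ is binomial with parameters $\mu$ and $1/Q$. The mixture $\bar P=E_\vartheta P_{j,H_\vartheta}$ therefore satisfies
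$$1+\chi^2(\bar P\|P_0)\le\exp\big(\eta\beta T+\mu e^{\beta T}/Q\big).$$
If $\beta T\le\frac1{16}\log(1/\Delta)$, the exponent is at most $8\Delta^{1/8}\log(1/\Delta)+\Delta^{1/16}$. For small $\Delta$, the laws $\bar P$ and $P_0$ are then within $1/4$ in total variation. The procedure would succeed under $\bar P$ with probability at most $3/4$, a contradiction. Thus $T\ge\mu\log(1/\Delta)/(4096\Delta)$. ∎

Since a network of order $2$ also has any larger order, Theorems 12 and 13 give the following.

**Corollary 14.** *Let $\Delta\le1/64$, $\delta\le1/16$ and $m\geq2$. The shortest horizon that permits identification on $\mathcal N(n,m,\Delta)$ is*
$$\frac1\Delta\log\frac{n}{\delta\Delta}$$
*up to factors depending only on $m$, and the procedure of Section III attains it. When $\log(n/\delta)\ge m^2\log(m/\Delta)$, these factors are absolute constants.*

We finally return to the MST. Let $\mathbf x_i\in\mathbb R^T$ collect the samples of $X_i$. Call a spectral estimator *quadratic* if $\hat\Phi_{ij}(\omega)=\mathbf x_i^\top M_\omega\mathbf x_j$, where $M_\omega$ is a fixed Hermitian positive semidefinite matrix of rank at least two. With rank one, the estimated coherence would be identically $1$.

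This class includes the Bartlett, Welch and multitaper estimators, with or without linear detrending. Let $\hat d(i,j)^2$ be the average of $1-\hat C_{ij}$ over a finite grid of frequencies.

**Proposition 15.** *For every horizon $T$ and every quadratic estimator, the supremum over $\mathcal N(3,2,1/600)$ of the probability that the MST of $\hat d$ is wrong equals $1$.*

*Proof.* Let $g=1-2r\zeta\cos\nu+r^2\zeta^2$, with $0<r<1$ and $0<\nu<\pi$. Consider the chain
$$gX_1=e_1,\qquad X_2=gX_1+ge_2,\qquad gX_3=X_2+ge_3.$$
With $y=|g|^2$ we have $C_{12}=1/(1+y)$ and $C_{23}=(1+y)/(1+2y)$. Since $y\le16$ and $\langle y\rangle\ge1$, the margin is
$$\Big\langle\frac{y}{(1+y)(1+2y)}\Big\rangle\ge\frac1{561}.$$

The vector $M_\omega(\cos\nu t)_t$ is analytic in $\nu$ and not identically zero. Choose $\nu$ so that it is nonzero at all grid frequencies, and let $r\to1$.

The variance $\sigma_r^2$ of $X_1$ diverges, and its normalized spectrum concentrates at $\pm\nu$. So $\mathbf x_1/\sigma_r$ converges in law to a Gaussian sinusoid $\mathbf y$, with $M_\omega\mathbf y\ne0$ almost surely. Since $X_3=X_1+e_2+e_3$, it follows that $\hat d(1,3)\to0$ in probability.

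On the other hand, $X_2=e_1+ge_2$. Thus $\mathbf x_2$ converges, jointly with $\mathbf x_1/\sigma_r$, to a nondegenerate Gaussian vector $\mathbf x$ independent of $\mathbf y$. As $M_\omega$ has rank at least two, $M_\omega^{1/2}\mathbf x$ is almost surely not a multiple of $M_\omega^{1/2}\mathbf y$. Hence $\hat d(1,2)$ converges in law to a positive variable.

With probability tending to $1$ we then have $\hat d(1,3)<\hat d(1,2)$, and the MST contains the false arc $\{1,3\}$. ∎

## V. Conclusions

The tree of a Gaussian network with rational links can be identified over a horizon determined by the coherence margin, the order of the links and the logarithm of the number of nodes. Stability margins, gains, degrees and depth play no role. The horizon obtained is optimal for every fixed order $m\ge2$, whereas the MST on quadratic spectral estimates admits no uniform horizon.

The dependence on the order is not settled: the upper bound is quadratic in $m$ and the lower bound is linear, up to logarithms. The constants have not been optimized, and the procedure has not been evaluated numerically. The extension to non-Gaussian noises also remains open.
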